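\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sN}{\mathsf{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\trdeg}{trdeg}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newcommand{\pt}{\par\medskip\refstepcounter{subsection}\noindent{\large\bf\thesubsection}\quad}
\newcommand{\ppt}{\par\medskip\refstepcounter{subsubsection}\noindent{\bf\thesubsubsection}\quad}

\title{Zariski's theorem and Severi degrees of toric surfaces\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

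\begin{document}
\maketitle

\begin{abstract}
We study Zariski's nodality theorem on polarized toric surfaces in
characteristic $p$, for every lattice polygon and every genus, when $p$
exceeds six times the lattice width. We prove that the general curve in a
component of the Severi variety is immersed unless it lifts through a purely
inseparable isogeny of the torus. An immersed general curve is nodal if the
polygon has at least four boundary lattice points. In the last section, we
find a closed formula for the number of curves through general points in
characteristic $p$ in terms of the complex Severi degrees.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\pt
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $T$ be a
two dimensional torus over $k$ with character lattice $M$ and dual lattice $N$.
Let $\Delta\subset M_\R$ be a convex lattice polygon with nonempty interior,
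and let $X_\Delta\supset T$ be the associated toric surface.

Let $u_1,\dots,u_n\in N$ be the primitive inner normals of $\Delta$, each
repeated according to the lattice length of its edge. The number $n\ge 3$
counts the lattice points on the boundary of $\Delta$. The lattice width of
$\Delta$ is
$$
w=\min_{0\neq m\in M}\ \frac12\sum_{i=1}^n|\langle m,u_i\rangle|\,.
$$

A \emph{curve of type} $(g,\Delta)$ consists of a nonsingular connected
projective curve $C$ of genus $g$, distinct punctures $P=\{o_1,\dots,o_n\}$,
and a map
$$
f:C\setminus P\to T\,,\qquad \ord_{o_i}f^*m=\langle m,u_i\rangle\quad(m\in M),
$$
which is birational onto its image. The moduli space $V_{g,\Delta}$ of such
curves is the \emph{Severi variety}, here taken with ordered punctures. It is
open in a $T$--torsor over the locus in $M_{g,n}$ where two sections of the
universal Jacobian vanish. Hence, every component has dimension at least
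$$
\nu=n+g-1\,.
$$
We will also use the notation $\chi=2g-2+n$.

\pt
In characteristic $0$, the Severi varieties of the plane have dimension $\nu$
and their general members are nodal, by a theorem of Zariski \cite{Z}. The
deformation theoretic proof \cite{AC,H} rests on one fact: a deformation of a
general map which does not move the image to first order is trivial.

In characteristic $p$, this fact is false, since cusps can move. Tyomkin
\cite{T2} proved that the dimension is still $\nu$ for all toric surfaces, and
found examples in which nodality fails. The problem is to decide for which
$\Delta$, $g$, and $p$ Zariski's theorem holds, and to count the curves when it
does not.

Christ, He, and Tyomkin proved nodality for the plane in every characteristic
\cite{CHT1}, and for $h$--transverse polygons in sufficiently large
characteristic \cite{CHT2}. Their method is degeneration to lower genus. For an
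arbitrary polygon, Tyomkin's form \cite{T1} of Mikhalkin's correspondence
theorem \cite{M} applies when $p$ is large compared with the area. To our
knowledge, no criterion was known for arbitrary polygons in a range of $p$ where
counterexamples occur.

\pt\label{height}
The counterexamples of \cite{T2} come from isogenies. The quotient of $N$ by the
span of the $u_i$ is finite and cyclic. Let $p^h$ be the largest power of $p$
dividing its order. For $0\le j\le h$, there is a unique sublattice
$N_j\subset N$ of index $p^j$ containing all $u_i$. It determines a purely
inseparable isogeny
$$
T_j\to T\,.
$$
The vectors $u_i$ are primitive in $N_j$ and define a polygon $\Delta_j$ of
width at most $w$. For the role of sublattices in characteristic $0$, see
\cite{LT}.

Composition with the isogeny takes curves of type $(g,\Delta_j)$ to curves of
type $(g,\Delta)$. Indeed, the isogeny is bijective, and the composite is
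separable since some character has a simple zero at $o_1$. We define the
\emph{height} of $f$ to be the largest $j$ for which $f$ lifts to $T_j$. The
height is positive exactly when $f^*m$ is a $p$th power for some
$m\in M\setminus pM$.

A curve of positive height is never immersed. For a suitable basis $z,z'$ of
$M$, the form $dz'/z'$ vanishes on $C$. The form $dz/z$ then has a pole at every
puncture, and $df$ vanishes at its $\chi>0$ zeros.

\pt
Our main result shows that isogenies are the only source of cusps.

\begin{Theorem}\label{t1}
Let $p>6w$. A general curve in a component of $V_{g,\Delta}$ is immersed if and
only if it has height $0$. In that case, the image in $X_\Delta$ is nonsingular
along the toric boundary, and any two branches through a point are transverse.
If moreover $n\ge4$, all singularities of the image are nodes.
\end{Theorem}

If $X_\Delta$ has a nonsingular torus fixed point, then $h=0$ and every curve
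has height $0$. In particular, for $p>6w$ and $n\geq 4$, Zariski's theorem holds
on all nonsingular polarized toric surfaces.

\pt
Let $\sN_p(g,\Delta)$ be the number of curves of type $(g,\Delta)$ through $\nu$
general points of $T$. We count the images, without multiplicities. Let
$\sN_0(g,\Delta)$ be the corresponding complex Severi degree, which is computed
in \cite{M}.

\begin{Theorem}\label{t2}
For $p>6w$, we have
$$
\sN_p(g,\Delta)=\sN_0(g,\Delta)-\left(p^{\,2g-2+n}-1\right)\sum_{j=1}^h
\sN_0(g,\Delta_j)\,.
$$
\end{Theorem}

For example, let $\Delta$ have vertices $(\pm p,0)$ and $(0,\pm1)$ with
$p\ge13$. Then $w=2$, $n=4$, $h=1$, and $\Delta_1$ has vertices $(\pm1,0)$ and
$(0,\pm1)$. The genus $1$ curves of positive height have equations
$$
ay+by^{-1}+(cx+d+ex^{-1})^p=0\,.
$$
The general member of every other component of $V_{1,\Delta}$ is nodal, and
$$
\sN_p(1,\Delta)=\sN_0(1,\Delta)-p^4+1\,.
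$$

\pt
The hypothesis $p>6w$ places no restriction on the genus or the area. We do not
treat the primes $p\le 6w$, and we do not know whether the bound is needed. For
the special polygons considered there, \cite{CHT1,CHT2} also cover primes
below our bound.

Theorem \ref{t1} is proven in Section \ref{s1}, without degenerations.
Theorem \ref{t2} is deduced in Section \ref{s2}.

\section{Proof of Theorem \ref{t1}}\label{s1}

\subsection{Strategy}

We view the generic curve as a tame cover of $\proj^1$ of degree $w$ and
differentiate with respect to the branch values. The derivatives span a linear
series $W$ on the curve. If a derivation fixes the image of the curve, it moves
cusps, and:
\begin{enumerate}
\item[(i)] the cusps persist on the image of the curve under $W$, where each
contributes at least $(p-1)/2$ to the arithmetic genus,
\item[(ii)] each cusp lowers the dimension of $W$ by at most $1$.
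\end{enumerate}
The width bounds the number of cusps, and Castelnuovo's inequality then shows
that (i) and (ii) are incompatible. The contribution $(p-1)/2$ is familiar from
Tate's work on genus change \cite{Ta}.

\subsection{The generic curve}

\ppt
Let $(C,P,f)$ be a geometric generic point of a component of $V_{g,\Delta}$,
defined over an algebraically closed field $\Omega\supset k$. It is enough to
prove Theorem \ref{t1} for this curve. Choose a basis $x,y$ of $M$, viewed as
functions on $C$, with
$$
\deg x=w\,.
$$
Since $w<p$, the cover $x:C\to\proj^1$ is separable and tame. Let $e_c$ be the
ramification index at $c$.

Let $E$ be the divisor of $\alpha=dx/x$ as a section of $\omega_C(P)$. It has
degree $\chi$ and avoids the fibers over $0$ and $\infty$. At any other point
$c$, the multiplicity of $E$ is $e_c$ if $c\in P$, and $e_c-1$ if $c\notin P$.
For $c\in E$, let $v_c=x(c)$.

Let $K\subset\Omega$ be the separable closure of the field generated over $k$ by
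the values $v_c$. Tame covers are insensitive to extensions of separably closed
fields \cite{SGA}. Hence, $C$ and $x$ descend to $K$, and all points of $C$ over
$K$--points of $\proj^1$ are $K$--rational. A function with divisor supported on
$P$ will be called a \emph{unit}. Every unit has a scalar multiple defined over
$K$. After a translation in $T$, we may assume $K(C)=K(x,y)$. Since only the
scale of $y$ has been lost,
\begin{equation}\label{trdeg}
\trdeg_kK\ge n+g-2\,.
\end{equation}

The complete linear series
$$
\cL=H^0(C,\cO(E))=\alpha^{-1}H^0(C,\omega_C(P))\subset K(C)
$$
has dimension $n+g-1$. It is very ample, since $\chi\ge2g+1$.

\ppt
Let $\cD$ be the $K$--vector space of $k$--derivations of $K$. Its dimension is
$\trdeg_kK$, and $\xi\in\cD$ is determined by the values $\xi(v_c)$. Each $\xi$
extends uniquely to $K(C)$ subject to $\xi x=0$. The extension commutes with
$$
\partial=x\,\frac{d}{dx}\,,
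$$
and preserves the local rings at which $x$ is \'etale.

Let $c\in C$ lie over $v\in K^*$, and let $e=e_c$. Choose a local parameter $t$
with $t^e=x-v$. Let $\xi_0$ denote the action of $\xi$ on the coefficients of
Laurent series in $t$. By uniqueness of the extension,
\begin{equation}\label{loc}
\xi=\xi_0-\xi(v)\,\frac d{dx}\,,\qquad \frac d{dx}\,t^j=\frac je\,t^{j-e}\,.
\end{equation}
Over $0$ and $\infty$, we take $t^e=x^{\pm1}$, and then $\xi=\xi_0$.

\ppt
A \emph{logarithm} is a formal sum $\ell=\sum\lambda_i\log z_i$, where
$\lambda_i\in k$ and the $z_i\in K(C)$ are units. We set
$$
\xi\ell=\sum\lambda_i\frac{\xi z_i}{z_i}\,,\qquad
\gamma=\partial\ell=\sum\lambda_i\frac{\partial z_i}{z_i}\,.
$$
Then $\partial(\xi\ell)=\xi\gamma$. The form $\gamma\alpha$ has logarithmic
poles along $P$, so $\gamma\in\cL$. At a point over $v\in K^*$, equation
\eqref{loc} yields
\begin{equation}\label{polar}
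\xi\ell=\xi_0\ell-\xi(v)\,\frac\gamma x\,,\qquad \xi_0\ell\in K[[t]]\,.
\end{equation}
Away from $E$, the function $\xi\ell$ is regular. Therefore, $\xi\ell\in\cL$.

We call $\ell$ \emph{admissible} if $K(x,\gamma)=K(C)$ and $\gamma$ has a pole
at every puncture lying in $E$. The main step is the following result, proven in
Section \ref{pf}.

\begin{Proposition}\label{main}
If $\ell$ is admissible, then $\cL$ is spanned by $1$ and the functions
$\xi\ell$ for $\xi\in\cD$.
\end{Proposition}

\subsection{Castelnuovo's inequality}

An integral nondegenerate curve $D\subset\proj^b$ of degree $d$, with $b\geq 2$,
satisfies
\begin{equation}\label{cast}
p_a(D)\le\sum_{i\ge1}\max\big(0,\ d-1-i(b-1)\big)
\end{equation}
in every characteristic, see \cite{B,R}. Here and below, genera are computed
over $\Omega$.

\begin{Lemma}\label{dich}
Let $W$ be a space of dimension $b+1$ of functions on $C$ with poles bounded by
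a divisor of degree $s$, where $2\le s\le3b-2$. Let $D\subset\proj^b$ be the
image of $C$. Then one of the following holds:
\begin{enumerate}
\item[\rm(a)] $C\to D$ is birational, and $p_a(D)\le s-b+\max(0,s-2b+1)$,
\item[\rm(b)] $C\to D$ has degree $2$, and $p_a(D)\le s/2-b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $b\ge2$ and $\deg D\ge b>s/3$, so the map has degree at most $2$. Only
the first two terms of \eqref{cast} can be nonzero in case (a), and only the
first in case (b).
\end{proof}

In case (b), let $\sigma$ be the involution of $C$ over $D$. Suppose $W$
contains $1$ and $\gamma$ for an admissible logarithm. Then $\sigma$ fixes
$\gamma$, and so cannot fix $x$. Since $\sigma^*x-x$ has degree at most $2w$,
\begin{equation}\label{inv}
\sigma^*x-x\ \text{ has no zero of order }\ge p\,.
\end{equation}

\subsection{Proof of Proposition \ref{main}}\label{pf}

\ppt
Let $\cD_0$ be the kernel of the linear map $\cD\to\cL/K$ defined by
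$\xi\mapsto\xi\ell$. By \eqref{trdeg}, we need only prove $\cD_0=0$. Suppose
$\cD_0\ne0$. Then the set
$$
S=\{\,c\in E\ :\ \xi(v_c)\ne0\text{ for some }\xi\in\cD_0\,\}
$$
is not empty. By \eqref{polar}, $\gamma$ is regular along $S$. By admissibility,
$S$ contains no punctures, so $e_c\ge2$ for $c\in S$. Let
$$
r=\sum_{c\in S}(e_c-1)\,,\qquad s=\chi-r\,.
$$
We have $1\le\dim\cD_0\le|S|\le r$.

Let $W\subset\cL$ be spanned by $1$, $\gamma$, and all $\xi\ell$. Write
$\dim W=b+1$. By \eqref{trdeg}, $b\ge n+g-2-r$. Since $n\ge3$, we find
\begin{equation}\label{bb}
s-b\le g\,,\qquad s-2b+1\le r\,.
\end{equation}

\ppt
For $c\in S$ with $e=e_c$, let $\Sigma$ be the semigroup generated by $e$ and
$p$. Let
$$
A_c=K[[t^e,t^p]]
$$
be the ring of series with exponents in $\Sigma$. By \eqref{loc}, $A_c$ is
stable under $d/dx$ and under $\cD$.

\begin{Lemma}\label{cusp}
For $c\in S$, we have $W\subset A_c$.
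\end{Lemma}

\begin{proof}
If $j\ge0$ is not in $\Sigma$, then $p\nmid j$ and $j-e\notin\Sigma$.

Choose $\xi\in\cD_0$ with $\xi(v_c)\ne0$. Since
$\xi\gamma=\partial(\xi\ell)=0$, we have
$$
\xi_0\gamma=\xi(v_c)\,\frac{d\gamma}{dx}\,.
$$
If $j$ were the least exponent of $\gamma$ outside $\Sigma$, then $t^{j-e}$ would
occur on the right but not on the left. Hence, $\gamma\in A_c$.

For arbitrary $\eta\in\cD$, the function $\eta\ell$ is regular at $c$ by
\eqref{polar}, and
$$
\frac d{dx}(\eta\ell)=\frac{\eta\gamma}x\in A_c\,.
$$
An exponent $j\notin\Sigma$ of $\eta\ell$ would produce the exponent
$j-e\notin\Sigma$ in the derivative. Hence, $\eta\ell\in A_c$.
\end{proof}

\ppt
Let $C'$ be the singular curve obtained from $C$ by replacing the completed
local ring at each $c\in S$ by $A_c$. The semigroup $\Sigma$ has
$(e-1)(p-1)/2$ gaps, so
$$
p_a(C')=g+r\,\frac{p-1}2\,.
$$
By Lemma \ref{cusp}, the poles of the functions in $W$ are bounded by the part
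of $E$ outside $S$, a divisor of degree $s$. The pair $(x,\gamma)$ maps $C'$
birationally onto a curve in $\proj^1\times\proj^1$. Therefore,
$$
g+r\,\frac{p-1}2\le(w-1)(s-1)\,.
$$
Since $p-1\ge6w$, we obtain $3r\le s-1$. Together with \eqref{bb}, this gives
$$
4\le s\le3b-2\,.
$$
Lemma \ref{dich} therefore applies to $W$.

\ppt
In case (a), $C'$ maps birationally onto $D$. By \eqref{bb},
$$
g+r\,\frac{p-1}2\le p_a(D)\le g+r\,,
$$
which is impossible for $p\geq 7$.

In case (b), we have $p_a(D)\le(r-1)/2$ by \eqref{bb}. We claim that the branch
of $D$ determined by $c\in S$ has multiplicity at least $e=e_c$. Every function
of $W$ vanishing at $c$ has order in $\Sigma$, hence order $e$ or order at least
$2e$. This proves the claim if $\sigma(c)\ne c$. If $\sigma(c)=c$, we must
exclude a function $\phi\in W$ of order $e$. By Lemma \ref{cusp}, such a function
is congruent modulo $t^p$ to a series in $x-v_c$ with nonzero linear term.
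Inverting the series, we find
$$
x\equiv H(\phi)\mod t^p
$$
for a power series $H$. Since $\sigma$ fixes $\phi$, this contradicts
\eqref{inv}.

A branch of multiplicity at least $e$ contributes at least $e-1$ to $p_a(D)$.
Each branch comes from at most two points of $S$. Hence, $p_a(D)\ge r/2$, a
contradiction. We conclude $\cD_0=0$. \qed

\subsection{Factorizations of the cover}

\ppt
Let $\pi:C\to B$ be a map of degree $d$ through which $x$ factors, and suppose
$\partial y/y\in K(B)$. The forms $dx/x$ and $dy/y$ descend to $B$. Since the
$u_i$ are primitive, $P$ is exactly the set where at least one of the two forms
has a pole. As $\pi$ is tame, $P$ is the full preimage of $P_B=\pi(P)$, and both
forms are sections of $\omega_B(P_B)$. Let $E_B$ be the divisor of the section
$dx/x$. Then
\begin{equation}\label{EB}
E=\pi^*E_B+R\,,
\end{equation}
where $R$ is the ramification divisor of $\pi$ on $C\setminus P$.

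\begin{Lemma}\label{exist}
An admissible logarithm exists.
\end{Lemma}

\begin{proof}
Let $K(B)$ be generated over $K(x)$ by the functions $\partial z/z$ for all
units $z$. We first show that $\pi:C\to B$ has degree $d=1$.

Let $\Lambda$ be the lattice of units modulo constants. Since
$P=\pi^{-1}(P_B)$, the norm from $C$ to $B$ defines an endomorphism of
$\Lambda$. For a unit $z$,
$$
\frac{\partial\Nm z}{\Nm z}=\operatorname{Tr}\frac{\partial z}z
=d\cdot\frac{\partial z}z\,.
$$
Thus $z^d/\Nm z$ is a $p$th power over $\Omega$, and the endomorphism
$\Pi=d-\Nm$ of $\Lambda$ is divisible by $p$. But $\Pi^{j+1}=d^j\,\Pi$ for all
$j$, and $d<p$. Hence, $\Pi=0$.

In particular, $y^d$ is a unit on $B\setminus P_B$. Since $y$ generates $K(C)$
over $K(B)$, we have $R=0$. If $d\ge2$, equation \eqref{EB} shows that the
number of distinct values $v_c$ is at most
$$
\chi/2<n+g-2\,,
$$
contrary to \eqref{trdeg}. Therefore, $d=1$.

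Let $z_i$ be a finite list of units which generates $\Lambda$ and includes $y$.
The extension $K(C)/K(x)$ has finitely many proper intermediate fields. The
condition that $\gamma$ lie in one of them defines a proper subspace of
coefficients $(\lambda_i)$. So does the vanishing of the residue of
$\gamma\alpha$ at a puncture in $E$, where $\ord y=\pm1$. A general choice of
$\lambda_i\in k$ is admissible.
\end{proof}

\ppt
Let $\ell$ be admissible, and let $E_v\neq 0$ be the part of $E$ lying over a
value $v$. By Proposition \ref{main} and equation \eqref{polar}, the polar parts
along $E_v$ of all functions in $\cL$ are multiples of the polar part of
$\gamma/x$. Since $\cL$ is very ample, these polar parts span a space of
dimension at least $\min(2,\deg E_v)$. Together with Lemma \ref{exist}, we
obtain the following result.

\begin{Lemma}\label{simple}
Each fiber of $x$ contains at most one point of $E$, counted with multiplicity.
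For every admissible logarithm, $\gamma$ has a pole at each point of $E$.
\end{Lemma}

\ppt
From now on, let $f$ have height $0$, and let $\ell=\log y$.

\begin{Lemma}\label{imm}
The logarithm $\ell$ is admissible, and $f$ is an immersion.
\end{Lemma}

\begin{proof}
At a puncture in $E$, we have $\ord y=\pm1$, so $\gamma$ has a pole. Let
$K(B)=K(x,\gamma)$, and suppose $C\to B$ has degree at least $2$. By \eqref{EB}
and Lemma \ref{simple}, $E_B=0$. Hence, the ratio $\gamma$ of $dy/y$ to $dx/x$
is constant. Comparing residues at a zero of $x$, we find
$\gamma\in\mathbb F_p$. Then $yx^{-i}$ is a $p$th power over $\Omega$ for an
integer $i$, and the height is positive. This contradiction proves
admissibility.

By Lemma \ref{simple}, the zeros of $\alpha$ on $C\setminus P$ are simple and
are poles of $\gamma$. Thus $dy/y=\gamma\alpha$ does not vanish there.
\end{proof}

\subsection{Multiple points}

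\ppt
Let $q_1\ne q_2$ be geometric points of $C\setminus P$ with the same image
$(a,a')\in T$. If $x$ is ramified at one of them, then $x$ is unramified at the
other by Lemma \ref{simple}, and the two branches are transverse.

\begin{Lemma}\label{tan}
If $x$ is unramified at $q_1$ and $q_2$, then $a\in K$ and the two branches are
transverse.
\end{Lemma}

\begin{proof}
The element $a$ is algebraic over $K$, with minimal polynomial
$\mu=(x-a)^{p^j}$. The completed local rings of $C$ over $K$ at $q_1$ and $q_2$
are both identified with the $\mu$--adic completion $\widehat\cO$ of $K[x]$,
compatibly with $\cD$ and $\partial$. Let $\phi_1,\phi_2\in\widehat\cO$ be the
two expansions of a function $\phi$. Write
$$
y_1/y_2=1+\mu\,\psi\,,\qquad\psi\in\widehat\cO\,.
$$
For $\phi=\xi\ell$, we find
$$
\phi_1-\phi_2\equiv\xi(\mu)\,\psi\mod\mu\,,\qquad \xi(\mu)\in K\,.
$$
By Proposition \ref{main}, the image of the difference map
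$\cL\to\widehat\cO/\mu$ lies in $K\psi$. Since $\cL$ separates $q_1$ and $q_2$,
the map has rank $1$ and $\psi$ is invertible. The branches therefore have
intersection multiplicity $p^j$. We must show $j=0$.

Suppose $j>0$. Let $W\subset\cL$ be the kernel of the difference map, of
dimension $b+1$ with $b=n+g-3$. It contains $1$, and contains $\gamma$ because
$\partial\mu=0$. Let $C'$ be the curve of arithmetic genus $g+p$ obtained by
gluing $C$ to itself at $q_1$ and $q_2$ modulo $(x-a)^p$. The maps defined by
$(x,\gamma)$ and by $W$ factor through $C'$. The first is birational, so
$$
g+p\le(w-1)(\chi-1)\,.
$$
Hence, $\chi\ge8$. Since $2b\ge\chi-1$, Lemma \ref{dich} applies with $s=\chi$.

Case (a) gives $g+p\le g+3$, which is false. In case (b), $p_a(D)=0$, so $D$ is
nonsingular. Then $\sigma(q_1)=q_2$, and $W\otimes\Omega$ contains a function
$\phi$ which is a local parameter at both points. The two expansions of $x$ in
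$\phi$ agree modulo $\phi^p$. This contradicts \eqref{inv}.
\end{proof}

\ppt
Suppose three points $q_1,q_2,q_3$ have the same image $(a,a')\in T$. The map
$x$ is unramified at two of them, so $a\in K$ by Lemma \ref{tan}, and all three
points are $K$--rational. By \eqref{polar}, the form $(\xi\ell)\,\alpha$ agrees
at each $q_i$ with
$$
\frac{\xi a'}{a'}\,\frac{dx}x-\frac{\xi a}a\,\frac{dy}y\,.
$$
By Proposition \ref{main}, the three points impose at most two conditions on
$H^0(C,\omega_C(P))$. If $n\ge4$, this is impossible, since $\chi\ge2g+2$.

\ppt
Each branch at a puncture crosses the toric boundary transversally. Suppose
$o_1$ and $o_2$ have the same image in $X_\Delta$. Then $u_1=u_2$. Let $i$ and
$j$ be the common orders of $x$ and $y$ at the two punctures. The function
$z=y^ix^{-j}$ takes the same value $z_0$ at both. The case $i=0$ is excluded by
Lemma \ref{simple}. If $i\ne0$, the residues of $\alpha$ and $(\xi\ell)\,\alpha$
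at both punctures are $i$ and $\xi z_0/z_0$ respectively. By Proposition
\ref{main}, every section of $\omega_C(P)$ has equal residues at $o_1$ and
$o_2$, which is false for $n\geq 3$.

Curves of positive height were treated in Section \ref{height}. The proof of
Theorem \ref{t1} is complete. \qed

\section{Severi degrees}\label{s2}

\subsection{Cutting tropical curves}

\ppt
We will compare characteristics $0$ and $p$ in a flat family. Properness is
obtained by cutting a tropical curve at the point conditions. The technique is
due to Mikhalkin \cite{M}, and the inequality in Lemma \ref{bound} below is a
form of Tyomkin's dimension bound \cite{T2}. We include the proof, as we need
the case of equality.

Let $f:C\setminus P\to T$ be a nonconstant map over a complete algebraically
closed valued field. For now, we require only that the vectors of orders at the
$n$ punctures be nonzero. Choose a semistable model in which the punctures and
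finitely many other given points extend to disjoint sections of the smooth
locus. Let $\Gamma$ be the metric dual graph, with an infinite leg for each
puncture. The valuations of the characters define a map
$$
\tau:\Gamma\to N_\R\,.
$$
The map is affine with slope $u_e\in N$ on each oriented edge, and the slopes on
the legs are the vectors of orders. The outgoing slopes at each vertex sum to
zero, see \cite{T1}.

\ppt
Let $A\subset\tau(\Gamma)$ be a nonempty finite set. We consider two cases:
either $A=\{0\}$, or the coordinates of the points of $A$ are linearly
independent over $\Q$. After subdivision, $\tau^{-1}(A)$ is a subgraph.

Let $Z$ run over the components of $\tau^{-1}(A)$, and let $n_Z$ be the number
of half-edges leaving $Z$. Their slopes are nonzero and sum to zero, so
$n_Z\ge2$. Let $G$ run over the components of the complement, and let $n_G$ be
the number of legs in $G$. Let $g_Z$ and $g_G$ be the genera, including the
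genera of the vertices. Additivity of the Euler characteristic gives
\begin{equation}\label{cut}
n+g-1=\sum_Z(n_Z+g_Z-1)+\sum_G(n_G+g_G-1)\,.
\end{equation}

We claim $n_G\ge1$. Otherwise, let $s_a\in N$ be the sum of the slopes of the
half-edges entering $G$ from $\tau^{-1}(a)$. Summation by parts yields
$$
\sum_{e\subset G}\text{length}(e)\ u_e\otimes u_e=-\sum_{a\in A}a\otimes s_a\,.
$$
The left side is symmetric and nonzero. This is absurd for $A=\{0\}$. In the
other case, symmetry gives $\sum a\wedge s_a=0$, so all $s_a$ vanish, which is
again absurd.

\ppt
We call a collection of points of $T$ \emph{generic} if their coordinates are
algebraically independent over the prime field.

\begin{Lemma}\label{bound}
Over any algebraically closed field, the image of a nonconstant map
$f:C\setminus P\to T$ as above contains at most $n+g-1$ generic points. If
equality holds in characteristic $p$, then $C$ is ordinary.
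\end{Lemma}

\begin{proof}
Choose a real valuation for which the coordinates of the points have
$\Q$--linearly independent values. Let $A$ be the set of valuations of the
points. In \eqref{cut}, there are at least $|A|$ components $Z$, each
contributing at least $1$, and the components $G$ contribute nonnegatively. In
case of equality, all $g_Z$ and $g_G$ vanish. Then the Jacobian of $C$ has toric
reduction, and so is ordinary.
\end{proof}

In particular, $V_{g,\Delta}$ has pure dimension $\nu$.

\ppt
We return to the primitive vectors $u_1,\dots,u_n$. A genus $g$ map with these
orders through $\nu$ generic points is automatically birational. Indeed, if the
map has degree $d$ onto its image, then primitivity shows that the image has
$n/d$ punctures, and Lemma \ref{bound} forces $d=1$.

\begin{Lemma}\label{good}
Let $(C,P,f)$ be a curve of type $(g,\Delta)$ over a valued field, passing
through $\nu$ integral points of $T$ with generic reductions. Then $(C,P,f)$ has
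potentially good reduction.
\end{Lemma}

\begin{proof}
Take $A=\{0\}$. At a vertex $v$ over $0$, the map reduces to a map $f_v$ from
the component $C_v$ to $T$, with one puncture for each half-edge of nonzero
slope. These maps agree at the nodes within each $Z$. At least one $f_v$ in each
$Z$ is nonconstant, so each of the $\nu$ reduced points lies on the image of a
nonconstant $f_v$. By Lemma \ref{bound} and equation \eqref{cut},
$$
\nu\le\sum_{f_v\text{ nonconstant}}(n_v+g_v-1)\le\sum_Z(n_Z+g_Z-1)\le\nu\,.
$$
Hence, each $Z$ has a unique nonconstant vertex, which carries all the genus of
$Z$. Also, each $G$ has genus $0$ and one leg.

Let $u_i$ be the slope of the leg of $G$. By the maximum principle, $\tau(G)$
lies in the line $\R u_i$, and hence in the open ray spanned by $u_i$. The
slopes of the half-edges entering $G$ are positive multiples of $u_i$ with sum
$u_i$. Since $u_i$ is primitive, there is only one.

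Therefore, $\tau^{-1}(0)$ is connected. Its nonconstant vertex has genus $g$ and
$n$ punctures with orders $u_i$. Contracting all other components yields a
smooth model over which $f$ extends.
\end{proof}

\subsection{Specialization}

Let $\mathcal M$ be the moduli stack over $\Z$ of genus $g$ maps with orders
$u_1,\dots,u_n$ and further points $q_1,\dots,q_\nu\in C\setminus P$. Let $\cO$
be the local ring of $T^\nu_\Z$ at the generic point of the fiber over $p$. It
is a discrete valuation ring with uniformizer $p$. Using evaluation at the
points $q_i$, define
$$
\cS=\mathcal M\times_{T^\nu_\Z}\operatorname{Spec}\cO\,.
$$

\begin{Lemma}\label{flat}
$\cS$ is a finite flat scheme over $\cO$.
\end{Lemma}

\begin{proof}
The maps in $\cS$ are birational and have no automorphisms. The fibers are
finite, since a moving curve would pass through one more generic point, contrary
to Lemma \ref{bound}. Properness follows from Lemma \ref{good}.

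Locally, $\mathcal M$ is defined by $2g$ equations in a stack which is smooth of
relative dimension $2\nu+2g$ over $\Z$. At a closed point, $\cS$ is thus defined
by $2g$ equations in a regular local ring of dimension $2g+1$. Together with
$p$, the equations form a system of parameters, and hence a regular sequence.
\end{proof}

A geometric point of $\cS$ is a geometric generic point of a component of the
Severi variety, together with $\nu$ generic points $q_i$ of the curve. In both
characteristics, each image curve accounts for the same number of points of
$\cS$, namely the number of admissible orderings of the punctures.

\subsection{Multiplicities}

\ppt
If $f$ is an immersion, its logarithmic normal bundle is $\omega_C(P)$. The
tangent space to the fiber of $\cS$ is then
$$
H^0\big(C,\omega_C(P-q_1-\dots-q_\nu)\big)\,,
$$
which vanishes since $h^0(\omega_C(P))=\nu$ and the $q_i$ are generic. Hence,
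immersions are reduced points of their fibers.

In characteristic $0$, all points of $\cS$ are immersions. Indeed, the tangent
space to the reduced Severi variety at a general point injects into the sections
of $\omega_C(P)$ vanishing on the ramification of $f$, see \cite{AC}, and
$\omega_C(P)$ has no base points.

\ppt
In characteristic $p$, the multiplicity depends only on the height.

\begin{Proposition}\label{mult}
Let $p>6w$. A curve of height $j$ has multiplicity $p^{j\chi}$ in the geometric
special fiber of $\cS$.
\end{Proposition}

\begin{proof}
Let $f'$ be the lift of $f$ to $T_j$. It has height $0$ and passes through the
unique lifts of the $\nu$ points, which are generic in $T_j$. By Theorem
\ref{t1} for $\Delta_j$, the map $f'$ is an immersion.

Let $J$ be the generalized Jacobian over $M_{g,n+\nu}$ of degree $0$ line
bundles trivialized at $q_1,\dots,q_\nu$. Its relative dimension is
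$g+\nu-1=\chi$, and the base has dimension $2\chi$. A character $z$ of $T_j$
prescribes a divisor supported on $P$ and values at the points $q_i$. These data
define a section $\theta_z$ of $J$, additive in $z$, which vanishes exactly
where a function with the prescribed divisor and values exists.

Choose a basis $z,z'$ of the characters of $T_j$ for which $z,(z')^{p^j}$ is a
basis of $M$. The fibers containing $f'$ and $f$ are the subschemes
$$
\{\theta_z=0,\ \theta_{z'}=0\}\qquad\text{and}\qquad
\{\theta_z=0,\ p^j\theta_{z'}=0\}
$$
of $M_{g,n+\nu}$. The first is reduced at $f'$. Hence, in local coordinates on
$J$ along the zero section, the $2\chi$ components of $\theta_z$ and
$\theta_{z'}$ form a regular system of parameters on the base.

By Lemma \ref{bound}, $C$ is ordinary, so the Verschiebung of $J$ is \'etale
near our point. Near the zero section, the kernel of $p^j$ therefore equals the
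kernel of the $j$th power of Frobenius. The second subscheme is thus defined by
$\chi$ of the parameters and the $p^j$th powers of the other $\chi$. Its length
is $p^{j\chi}$.
\end{proof}

\ppt
Let $I_j$ be the number of curves of type $(g,\Delta_j)$ and height $0$ through
$\nu$ generic points in characteristic $p$. These correspond bijectively to the
curves of type $(g,\Delta)$ and height $j$, so
$$
\sN_p(g,\Delta)=I_0+\dots+I_h\,.
$$
Lemma \ref{flat} and Proposition \ref{mult}, applied to each $\Delta_i$, yield
the triangular system
$$
\sN_0(g,\Delta_i)=\sum_{j=i}^hp^{(j-i)\chi}\,I_j\,,\qquad0\le i\le h\,.
$$
The solution is
$$
I_j=\sN_0(g,\Delta_j)-p^\chi\,\sN_0(g,\Delta_{j+1})\,,
$$
where the last term is omitted for $j=h$. Summing over $j$ completes the proof
of Theorem \ref{t2}. \qed

\end{document}
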